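# The minimax training loss of adaptive beamforming on uniform arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many training snapshots an adaptive beamformer needs against K interferers of arbitrary directions and powers. On a uniform linear or rectangular array with N > K sensors, the minimax SINR loss from n snapshots is of order min{1, K/n}, for all n, N and K. No separation or signal-to-noise assumption is made, and the rate is attained in polynomial time without knowing K. For linear arrays the loss is (1+o(1))K/(2n) whenever log min{n,N} ≪ K ≪ n. Over all Toeplitz covariances it is exactly min{1, (N−1)/(2n+1)} at every sample size.

## 1. Problem and results

Let Λ = ∏_{i≤D}{0,…,N_i−1}, with all N_i ≥ 2, and let N = |Λ|. The case D = 1 is the uniform linear array. The case D = 2 covers planar arrays and space–time processing. Put e(x) = exp(2πix) and a(θ) = (e(t·θ))_{t∈Λ}. The look vector a₀ = a(θ₀) is known.

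From n independent snapshots with law CN(0,R), a rule chooses a weight w. Its loss of signal-to-interference-plus-noise ratio (SINR) is

$$L(w)=1-\frac{|w^*a_0|^2}{(w^*Rw)(a_0^*R^{-1}a_0)},\qquad L(0)=1 .$$

Write P = 1/(a₀\*R⁻¹a₀), and let w⋆ = PR⁻¹a₀ be the optimal weight. If w\*a₀ = 1, then

$$L(w)=\frac{E}{1+E},\qquad E=\frac{(w-w_\star)^*R(w-w_\star)}{P}.\tag{1}$$

Let 𝒯 be the real space of *stationary* Hermitian matrices, whose (s,t) entry depends only on s−t. For D = 1 these are the Toeplitz matrices. For 1 ≤ K ≤ N−1 define

$$\mathcal S_K=\Big\{\sigma^2I+\sum_{j=1}^Kp_j\,a(\theta_j)a(\theta_j)^*:\ \sigma>0,\ p_j\ge0,\ \theta_j\text{ arbitrary}\Big\}\subset\mathcal T,$$

$$\mathfrak M(n,\Lambda,K)=\inf_{\hat w}\ \sup_{R\in\mathcal S_K}\mathbb E\,L(\hat w).$$

The infimum is over all measurable, possibly randomized, rules. Constants c, C depend only on D, and C_ε also depends on ε.

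### Previous results

Sample matrix inversion (SMI) has mean loss (N−1)/(n+1) [1]. Forward–backward averaging effectively doubles the sample size [2,3]. The familiar rule that about 2K snapshots suffice comes from strong-interference approximations for particular low-rank filters [4,5]. Gains from Toeplitz constraints have long been observed numerically [6].

Cheng, Chen and Song [7] asked how much loss is unavoidable. They obtained the local asymptotic minimax loss C_θ/n for linear arrays and proved C_θ ≤ K. Their theorem fixes N and a known K with 2K+1 ≤ N, and lets n → ∞ on a compact set of scenes with distinct directions and positive powers. It gives no guarantee at a specified n. It also excludes unknown model order, source collisions and vanishing powers.

Eldar, Li, Musco and Musco [8] estimate a Toeplitz covariance to error ε‖R‖ from polylogarithmically many samples. Converting this to the relative accuracy needed here costs the square of the condition number. Tian and Yao [9] obtain relative accuracy for spectral densities with one power-law singularity.

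### New results

**Theorem 1 (the minimax law).** Let 1 ≤ K ≤ N−1.

(a) For every n ≥ 1,
$$\min\Big\{1,\frac K{2n+1}\Big\}\le\mathfrak M(n,\Lambda,K)\le C\,\frac Kn .$$

(b) If D = 1, 0 < ε < 1 and n ≥ C_εK, then
$$\mathfrak M(n,\Lambda,K)\le(1+\varepsilon)\frac K{2n}+C_\varepsilon\frac{\log\min\{n,N\}}n .$$

The upper bounds are attained by polynomial-time rules that know neither K nor σ.

**Theorem 2 (exact values).** Over all positive definite R ∈ 𝒯, and also over 𝒮_{N−1}, the minimax loss is exactly

$$\min\{1,(N-1)/(2n+1)\}.$$

Forward–backward SMI is minimax on these classes for the risk 𝔼g(L), for every continuous nondecreasing g. Over all positive definite R, ordinary SMI is minimax in the same sense, with value min{1,(N−1)/(n+1)}.

The last sentence is essentially the known minimaxity of least squares [10,11]. The new part is that stationarity, which leaves only O(N) parameters, is worth exactly a factor of two in snapshots in the worst case.

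The upper bounds come from a result for each individual covariance. For positive definite R ∈ 𝒯, let σ² = λ_min(R), and let d(R) count the eigenvalues above 2σ². On 𝒮_K this agrees with the earlier σ², and d(R) ≤ K. For T ∈ 𝒯 put

$$\|T\|_R=\|R^{-1/2}TR^{-1/2}\|_F,\qquad Q(T)=\max_{v^*a_0=0,\ v^*Rv=1}\frac{|v^*Tw_\star|^2}{P}.$$

In a suitable orthonormal basis, Q(T) is the squared norm of the off-diagonal part of one column of R^{-1/2}TR^{-1/2}. So Q is a quadratic form, and

$$Q(T)\le\tfrac12\|T\|_R^2.\tag{2}$$

Let Γ(R) be the trace of Q on the Hilbert space (𝒯, ‖·‖_R). Since ‖·‖_R² is the Fisher form, Γ(R)/n is the local asymptotic minimax lower bound of [7, Theorem 1] for the full stationary model.

**Theorem 3 (efficiency at finite n).** For each 0 < ε < 1 there is a polynomial-time rule producing T̂ and ŵ with the following property. For every positive definite R ∈ 𝒯 and every n ≥ C_ε(d(R)+log^{D+1}N),

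$$\mathbb E\,L(\hat w)\le(1+\varepsilon)\frac{\Gamma(R)}n+\frac1{n^2},$$

and (1−ε)R ⪯ T̂ ⪯ (1+ε)R with probability at least 1−n⁻².

**Theorem 4 (size of Γ).**

(a) Γ(R) ≤ C(d(R)+log^D N). On 𝒮_K, log N may be replaced by log(K+2).

(b) Let D = 1 and κ = tr(I−σ²R⁻¹), so that κ ≤ K on 𝒮_K. For 0 < δ < 1,
$$\Gamma(R)\le(\tfrac12+\delta)\kappa+C\delta^{-2}\log N .$$

Theorems 3 and 4 do not depend on the condition number, and they also cover spatially spread interference.

Multiplying the data by a diagonal unitary, we assume θ₀ = 0 throughout.

## 2. Lower bounds and exact values

**Real form.** Center Λ at the origin, which changes each a(θ) only by a phase. Let

$$\mathcal H=\{v\in\mathbb C^\Lambda: v_{-t}=\bar v_t\}.$$

This real N-dimensional space contains every a(θ) and is preserved by every T ∈ 𝒯. In an orthonormal basis of ℋ, all these vectors and matrices are real. The rescaled real and imaginary parts of the snapshots are then 2n independent N(0,R) vectors.

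The imaginary part of a unit-gain weight only adds output power, so we may restrict to real weights. Forward–backward SMI is SMI applied to these 2n real vectors. Here SMI means minimizing the empirical output power subject to unit gain.

**A regression problem.** Observe ν independent copies of (z, b\*z+ξ), where z ∈ 𝔽^k and ξ ∈ 𝔽 are independent standard Gaussians and 𝔽 is ℝ or ℂ. Take the look vector (0,1). The weight (−b̂,1) has E = ‖b̂−b‖² in (1).

Give b a centered Gaussian prior with covariance τ²I, and let Z be the design matrix. The posterior is Gaussian. By Anderson's inequality, its mean is Bayes for every loss g(L) with g nondecreasing. The resulting E has the law of γ\*(Z\*Z+τ⁻²I)⁻¹γ, where γ is an independent standard Gaussian vector.

Let τ → ∞. If ν < k, then L → 1. If ν ≥ k, the law of E tends to that of the least-squares error. By the standard Wishart identity, the limiting loss has law

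$$\mathrm{Beta}\big(\tfrac k2,\tfrac{\nu-k+1}2\big)\quad(\mathbb F=\mathbb R),\qquad \mathrm{Beta}(k,\nu-k+1)\quad(\mathbb F=\mathbb C).\tag{3}$$

Both laws have mean k/(ν+1).

**Lemma 5.** For continuous nondecreasing g, the minimax value of 𝔼g(L) over 𝒮_K is at least each of the above Bayes risks with 𝔽 = ℝ, k = K and ν = 2n.

*Proof.* We embed the regression problem in a cluster of strong sources near the look direction.

Let α(s) = a(sω), where ω = (1,N₁,N₁N₂,…). The numbers t·ω are distinct, so α(0), α′(0), …, α^{(N−1)}(0) are linearly independent. Put s_j = jδ with δ small, and A = [α(s₁),…,α(s_K)]. Let Π^⊥ project onto the orthogonal complement of the range of A.

Up to nonzero real factors, Π^⊥α′(s_j) and Π^⊥α(0) are the projections of the divided differences α[s₁,…,s_K,s_j] and α[s₁,…,s_K,0]. As δ → 0, all these divided differences tend to α^{(K)}(0)/K!. The range of A tends to the span of the lower derivatives, which does not contain this vector. Hence

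$$\Pi^\perp\alpha'(s_j)=\gamma_jv_j,\qquad \Pi^\perp a_0=\gamma_0v_0,$$

where the γ_j are real and nonzero, and the unit vectors v₀,…,v_K tend to a common limit v.

For b ∈ ℝ^K, take σ = 1 and put sources of power p at s_j + b_j/(γ_j√p). A real sample is

$$x=\sqrt p\sum_jz_j\,\alpha\Big(s_j+\frac{b_j}{\gamma_j\sqrt p}\Big)+\xi .$$

The beamforming problem is unchanged when one invertible linear map is applied to both the data and the look vector. Apply x ↦ (p^{-1/2}A⁺x, Π^⊥x), where A⁺ is the pseudoinverse. As p → ∞, the sample and the look vector tend to

$$\Big(z,\ \sum_jb_jz_jv_j+\Pi^\perp\xi\Big)\qquad\text{and}\qquad(0,\gamma_0v_0).$$

Rescale the look vector and let δ → 0, using convergent orthonormal bases for the ranges of Π^⊥. The limit is the regression problem together with independent pure-noise coordinates. These carry no information about b, and weight placed on them only increases the output power.

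For fixed b, both limits give convergence of the sample laws in total variation, and convergence of g(L(w)) uniformly in w. By dominated convergence over the prior, the Bayes risks converge. ∎

Lemma 5 and (3) prove the lower bound in Theorem 1.

For Theorem 2, use Lemma 5 with K = N−1. In the unrestricted case, use the complex regression model directly with k = N−1. SMI is equivariant under invertible linear maps, and it is least squares in the regression model. Its loss therefore has the law (3) for every R, which matches the lower bounds. This proves Theorem 2. ∎

## 3. Exponential sums and stationary matrices

Part (a) of the next lemma is a discrete form of a known inequality, proved by Halász's method of multiplying annihilating polynomials; see [12]. A continuous analogue of the triangularization in (b) appears in [13].

**Lemma 6.** Let f(t) = Σ_{j≤k} c_j e(θ_j t) with real θ_j, and let ‖f‖² = Σ_{0≤t<N}|f(t)|².

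(a) |f(t)|² ≤ C(k²/N)‖f‖² for 0 ≤ t < N.

(b) If all |θ_j| ≤ η and h is an integer with 1 ≤ h ≤ cN/k², then
$$\|f(\cdot+h)-f\|\le C\big(h\eta+\sqrt{k^3h/N}\big)\|f\| .$$

*Proof.* (a) We may assume N > 8k². Put m = ⌊(N−1)/(2k)⌋ and

$$F(\theta)=\Big|\frac1{m+1}\sum_{s=0}^me(s\theta)\Big|^2 .$$

For |θ| ≤ 1/(m+1) we have 1−F ≥ c(mθ)². Elsewhere on the circle F ≤ 1/4. Since ∫F = 1/(m+1), it follows that ∫log(1−F) ≥ −C/m.

The outer Fejér–Riesz factor G of 1−F therefore has degree at most m and satisfies G(1) = 0, |G| ≤ 1 on the circle, and |G(0)|² ≥ exp(−C/m). Write

$$\sum_sq_sz^s=\prod_j\frac{G(z\,e(-\theta_j))}{G(0)}.$$

This polynomial has degree at most (N−1)/2 and q₀ = 1. Parseval gives Σ_{s≥1}|q_s|² ≤ exp(Ck/m)−1 ≤ Ck²/N. Also Σ_s q_s f(t+s) = 0. Cauchy–Schwarz proves (a) for t ≤ (N−1)/2, and reflection handles the other t.

(b) We may assume the frequencies are distinct modulo 1. Let S be the shift by h on their k-dimensional span. Applying (a) to the last h values of Sf gives

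$$\|Sf\|^2\le\|f\|^2+C(k^2h/N)\|Sf\|^2 .$$

Hence ‖S‖² ≤ 1+Ck²h/N. In a Schur triangularization of S, the diagonal entries are the unimodular numbers e(hθ_j). The strictly triangular part has squared Frobenius norm ‖S‖_F²−k ≤ Ck³h/N. This bounds ‖S−I‖ as claimed. ∎

A lag k = s−t occurs μ(k) = ∏(N_i−|k_i|) times in a matrix indexed by Λ. For a set ℰ of positions, let T_ℰ be T with the entries outside ℰ set to zero. On (𝒯, ‖·‖_F), the quadratic form T ↦ ‖T_ℰv‖² has trace

$$\sum_t|v_t|^2\sum_{s:\,(s,t)\in\mathcal E}\frac1{\mu(s-t)}.\tag{4}$$

To check this, let Z_k be the indicator matrix of lag k. Use the orthonormal basis formed by I/√N, (Z_k+Z_{−k})/√(2μ(k)) and i(Z_k−Z_{−k})/√(2μ(k)), and apply the parallelogram law.

The next lemma says that deleting any d directions hides only O(d) parameters of a stationary matrix.

**Lemma 7.** For every orthogonal projection Π of rank d, there is a subspace 𝒢 ⊂ 𝒯 of codimension at most Cd on which

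$$\|T\|_F\le3\|\Pi^\perp T\Pi^\perp\|_F .$$

*Proof.* In an N_i×N_i matrix, discard the first and last ⌊ℓ/(8D)⌋ entries of each diagonal of length ℓ. Let ℰ consist of the positions (s,t) for which (s_i,t_i) is retained on every axis. At most a quarter of each lag is discarded, so ‖T−T_ℰ‖_F ≤ ‖T‖_F/2.

On one axis, a retained entry of column t on or below the main diagonal lies on a diagonal of length ℓ ∈ [t+1, 8D(t+1)). The sum of 1/ℓ over these entries is at most 1+log(8D). The same bound holds above the main diagonal. The inner sum in (4) factors over the axes, so it is at most C.

Thus the form T ↦ ‖T_ℰΠ‖_F² has trace at most Cd. Let 𝒢 be the span of its eigenvectors with eigenvalue at most 1/64. Its codimension is at most 64Cd. On 𝒢 we have ‖TΠ‖_F ≤ (5/8)‖T‖_F, and so

$$\|\Pi^\perp T\Pi^\perp\|_F^2\ge\|T\|_F^2-2\|T\Pi\|_F^2\ge\tfrac7{32}\|T\|_F^2.\qquad∎$$

Take Π to be the projection onto the top d(R) eigenvectors of R. Since R ⪯ 2σ²I on the complement,

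$$\|T\|_F\le6\sigma^2\|T\|_R\quad(T\in\mathcal G),\qquad \operatorname{codim}\mathcal G\le C\,d(R).\tag{5}$$

**Proof of Theorem 4(a).** By (2), the ‖·‖_R-orthogonal complement of 𝒢 contributes at most Cd(R) to Γ.

On 𝒢, use Q(T) ≤ ‖Tw⋆‖²/(σ²P) and P ≥ σ²‖w⋆‖². By (4) and (5), the contribution of 𝒢 is at most

$$\frac{36}{\|w_\star\|^2}\sum_t|w_{\star,t}|^2\prod_ih_i(t_i),\qquad h_i(t)=2+\log\frac{N_i}{t+1}+\log\frac{N_i}{N_i-t}.$$

This is at most C log^D N.

If R ∈ 𝒮_K, the equation Rw⋆ = Pa₀ shows that w⋆ is a combination of K+1 steering vectors. Its restriction f to a line parallel to axis i therefore satisfies |f(t)|² ≤ A‖f‖²/N_i with A = C(K+1)², by Lemma 6(a). Since Σ_t log₊(N_i/(A(t+1))) ≤ N_i/A,

$$\sum_th_i(t)|f(t)|^2\le(4+2\log A)\|f\|^2 .$$

Apply this on each axis in turn. ∎

## 4. The sharp constant: proof of Theorem 4(b)

Let D = 1 and σ = 1, so R ⪰ I. We construct a basis of weight perturbations in which about κ vectors contribute at most 1/2 each to Γ, while the others contribute little.

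### Step 1: a Lagrange basis

Use the centered array, and identify p ∈ ℋ with the real function a(θ)\*p on [0,1). Each T ∈ 𝒯 equals ∫a(θ)a(θ)\*f_T(θ)dθ for a real trigonometric polynomial f_T. Hence T(p,q) := p\*Tq is a linear functional of the product pq.

Put y = cot πθ. The elements of ℋ are sin^{N−1}(πθ) times a real polynomial in y of degree at most N−1. The subspace ℋ₀ = {p : p(0) = 0} corresponds to degree at most N−2.

The R-unit vector u = w⋆/√P is R-orthogonal to ℋ₀. It thus corresponds to the orthogonal polynomial of degree N−1 of a positive definite moment functional. That polynomial has N−1 simple real zeros y_j = cot πθ_j. We call the θ_j *nodes*. With s_j = sin πθ_j, define

$$\ell_j=\frac{\sqrt{v_j}\,u}{y-y_j}=\frac{\sqrt{v_j}\,s_j\,u(\theta)\sin\pi\theta}{\sin\pi(\theta_j-\theta)},\tag{6}$$

where v_j > 0 is chosen so that R(ℓ_j,ℓ_j) = 1. Partial fractions give

$$(y_j-y_l)\,\ell_j\ell_l=u\,(\sqrt{v_l}\,\ell_j-\sqrt{v_j}\,\ell_l).\tag{7}$$

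Applying R to (7) shows that the ℓ_j form an R-orthonormal basis of ℋ₀. For any such basis {q},

$$\Gamma=\sum_qV(q),\qquad V(q):=\max_{\|T\|_R=1}T(u,q)^2\le\tfrac12 .$$

For an interval I, write j ∈ I when θ_j ∈ I. Put v(I) = Σ_{j∈I}v_j and b_I = Σ_{j∈I}√v_j ℓ_j. Call q = Σ_{j∈I}c_jℓ_j *balanced on I* if it is an R-unit vector R-orthogonal to b_I.

For such q, multiply (7) by c_j√v_l and sum over j,l ∈ I. The right side becomes v(I)uq. Since Σ_{j,l}T(ℓ_j,ℓ_l)² ≤ ‖T‖_R², Cauchy–Schwarz gives

$$V(q)\le\max_{j,l\in I}|y_j-y_l|^2\big/v(I).\tag{8}$$

### Step 2: distribution of the nodes

Let τ_j = ∫ℓ_j²dθ ∈ (0,1] and τ(I) = Σ_{j∈I}τ_j. Since u and the ℓ_j form an R-orthonormal basis,

$$\sum_j\tau_j+\int u^2=\operatorname{tr}R^{-1},\qquad \sum_j\ell_j(\theta)^2\le a(\theta)^*R^{-1}a(\theta)\le N .$$

Consequently

$$z(I)=\sum_{j\in I}(1-\tau_j),\qquad \omega(I)=\int_I\Big(N-\sum_j\ell_j^2\Big)d\theta$$

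are nonnegative measures of total mass at most κ and κ+1, respectively. The interval I contains exactly z(I)+τ(I) nodes. We claim that

$$\tfrac12N|I|-\omega(I)-C\le\tau(I)\le3N|I|+C.\tag{9}$$

Suppose that, on a set J, some family of the ℓ_j can be written as c_j g(θ)r_j(θ) with c ≤ r_j ≤ C. For that family, q = Σc_jℓ_j satisfies Σℓ_j² ≤ Cq²/Σc_j² on J. Since ∫q² ≤ R(q,q) = Σc_j², we get ∫_JΣℓ_j² ≤ C.

By (6), this applies in two cases:

- the nodes in I, with J the set of points at circular distance at least |I| from I;
- the nodes outside I, with J the middle half of I.

In each case, the sign of the denominator in (6), and its size up to constants, depend only on the variable lying outside I. The first case and Σℓ_j² ≤ N give the upper bound in (9). The second gives the lower bound.

### Step 3: most balanced vectors contribute little

Let |·|_𝕋 denote distance to the nearest integer. Let ν be the measure u²dθ plus a unit mass at 0; its total mass is at most 2. Put

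$$M_j=\int\frac{d\nu(\theta)}{1+N^2|\theta-\theta_j|_{\mathbb T}^2},\qquad \mathfrak m(I)=\sum_{j\in I}\tau_jM_j .$$

The upper bound in (9), used on intervals of length 1/N, shows that 𝔪([0,1)) ≤ C.

Call a dyadic interval *interior* if neither endpoint is 0 or 1. Let I be interior with |I| ≥ 1/(2N). On I, sin πθ is within a constant factor of a number s_I ≥ c/N.

Because ℓ_j² ≤ Nτ_j pointwise, at least half of τ_j comes from |θ−θ_j|_𝕋 ≥ 1/(4N). On that set, use (6) and sin πθ ≤ s_j+|sin π(θ−θ_j)|. This gives τ_j ≤ CN²s_I⁴v_jM_j for j ∈ I. By Cauchy–Schwarz,

$$\tau(I)^2\le\mathfrak m(I)\sum_{j\in I}\frac{\tau_j}{M_j}\le CN^2s_I^4\,v(I)\,\mathfrak m(I).$$

Also |y_j−y_l| ≤ C|I|/s_I² on I. So (8) gives, for q balanced on I,

$$V(q)\le C\Big(\frac{N|I|}{\tau(I)}\Big)^2\mathfrak m(I).\tag{10}$$

### Step 4: counting

Let δ be small, and call I *sparse* if τ(I) < δN|I|. Bisect [0,1) repeatedly, stopping at intervals that are sparse or have length at most 1/N. This tree has O(log N) levels.

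The associated weighted Haar basis of ℋ₀ consists of:

- the normalized vector b_{[0,1)};
- for each bisected I whose halves I′, I″ both contain nodes, one balanced vector in the span of b_{I′} and b_{I″};
- for each leaf I containing nodes, z(I)+τ(I)−1 balanced vectors.

The first vector and the non-interior bisected intervals contribute O(log N) to Γ. By (10), the interior bisected intervals contribute at most Cδ⁻² per level.

A non-sparse leaf has τ(I) ≤ C by (9). If it is interior, then (10) and V ≤ 1/2 bound its contribution by z(I)/2+Cδ⁻²𝔪(I). Each of the at most two others contributes at most z(I)/2+C.

A sparse leaf with τ(I) ≤ 1 contributes at most z(I)/2. A sparse leaf with τ(I) > 1 has N|I| > 1/δ. For small δ, (9) then gives N|I| ≤ 4ω(I). Hence τ(I) ≤ 4δω(I), and the leaf contributes at most z(I)/2+2δω(I).

Summing gives Γ ≤ κ/2+2δ(κ+1)+Cδ⁻²log N. Rescaling δ finishes the proof. ∎

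## 5. The beamformer: proof of Theorem 3

The rule combines spatial smoothing [14] with weighted covariance fitting [15]. We use two standard Gaussian estimates [16].

**(G)** There is an absolute A ≥ 2 with the following property. If G is an m×k standard complex Gaussian matrix with m ≥ Ak, then the singular values of G/√m lie in [1/2,2] with probability at least 1−2e^{−cm}.

**(B)** Let H be Hermitian and let g₁,…,g_m be independent standard complex Gaussian vectors. The average of g_l\*Hg_l − tr H has variance ‖H‖_F²/m. For 0 < t ≤ 1, its modulus exceeds t‖H‖_F with probability at most 2e^{−cmt²}.

**Lemma 8 (a rough estimate).** From 2m snapshots, without knowing d(R), one can compute a matrix B such that, if m ≥ C(d(R)+1), then cR ⪯ B ⪯ CR with probability at least 1−CNe^{−cm}.

*Proof.* Let R̂₁ and R̂₂ be the sample covariances of two batches of size m. If m ≥ AN, take B = R̂₂ and use (G). Otherwise put r = ⌊m/(2^{D+1}A²)⌋. Then r ≥ max{1,d(R)}, (2r+1)A ≤ N and 2^D rA ≤ m.

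For the analysis, write each snapshot as s+ξ, with independent Gaussian parts of covariances S = (R−2σ²I)₊ and R−S. Here rank S ≤ r and σ²I ⪯ R−S ⪯ 2σ²I.

*Noise level.* Let X have the first 2r+1 snapshots as columns. Put σ̂² = s_{r+1}(X)²/N, where s_j denotes the j-th largest singular value. The signal part of X has rank at most r. By Weyl's inequalities, s_{r+1}(X) lies between the extreme singular values of the noise part. Since N > m/A, (G) gives σ²/4 ≤ σ̂² ≤ 8σ² with probability at least 1−2e^{−cm}.

*A subspace capturing the interference.* Halve every axis as evenly as possible, which partitions Λ into 2^D boxes. For each box β, let Φ_β(Y) be the average of the principal submatrices of Y over all translates of β in Λ. There are at least N/2^D translates. The map Φ_β preserves the positive semidefinite order. By stationarity, Φ_β(R) is the principal submatrix R_β.

Let Ŝ and Ξ̂ be the sample covariances of s and ξ in the first batch. By (G), S/4 ⪯ Ŝ ⪯ 4S with probability at least 1−2e^{−cm}. By (B), with probability at least 1−2Ne^{−cm}, every unitary discrete Fourier coefficient of ξ has empirical mean square at most 4σ². Bounding the sum over translates by the sum over all cyclic translates, and using Parseval, gives Φ_β(Ξ̂) ⪯ 2^{D+2}σ²I.

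Since R̂₁ ⪯ 2Ŝ+2Ξ̂ and Ŝ ⪯ 2R̂₁+2Ξ̂, we obtain

$$\Phi_\beta(\hat R_1)\preceq CR_\beta+C\sigma^2I,\qquad R_\beta\preceq C\Phi_\beta(\hat R_1)+C\sigma^2I .$$

Let U_β be the span of the top min{r,|β|} eigenvectors of Φ_β(R̂₁). By the first inequality and interlacing, the remaining eigenvalues are at most Cσ². By the second, v\*R_βv ≤ Cσ²‖v‖² for v ⊥ U_β.

Let Π project onto ⊕U_β, which has dimension at most 2^D r. Since R ⪯ 2^D⊕R_β,

$$\Pi^\perp R\,\Pi^\perp\preceq C\sigma^2I.\tag{11}$$

*The estimate.* Put B = ΠR̂₂Π+σ̂²I. The second batch is independent of Π. By (G), ΠR̂₂Π is within a factor 4 of ΠRΠ with probability at least 1−2e^{−cm}. Finally,

$$R\preceq2\Pi R\Pi+2\Pi^\perp R\Pi^\perp,\qquad \Pi R\Pi\preceq2R+2\Pi^\perp R\Pi^\perp .$$

These inequalities, (11) and R ⪰ σ²I give cR ⪯ B ⪯ CR. ∎

**Lemma 9 (refinement).** Fix B with αR ⪯ B ⪯ βR and β/α ≤ C. Let R̂ be the sample covariance of m snapshots. Put

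$$\hat T=\arg\min_{T\in\mathcal T}\|\hat R-T\|_B,\qquad \Delta=\hat T-R .$$

Then 𝔼Q(Δ) ≤ (β/α)²Γ(R)/m. Moreover, for 0 < η < 1,

$$\Pr\big(\|R^{-1/2}\Delta R^{-1/2}\|>\eta\big)\le2e^{Cd(R)-cm\eta^2}+CNe^{-cm\eta^2/\log^DN}.$$

*Proof.* Let φ be a real linear functional on 𝒯 with |φ(T)| ≤ ‖T‖_R. Since ‖T‖_R ≤ β‖T‖_B, we can write φ = ⟨·,G⟩_B with G ∈ 𝒯 and ‖G‖_B ≤ β.

As T̂ is an orthogonal projection, φ(Δ) = ⟨R̂−R,G⟩_B. This is an average of the type in (B), with H = R^{1/2}B⁻¹GB⁻¹R^{1/2} and ‖H‖_F ≤ β/α. Therefore

$$\mathbb E\,\varphi(\Delta)^2\le\frac{(\beta/\alpha)^2}m,\qquad \Pr(|\varphi(\Delta)|>t)\le2e^{-cmt^2}\quad(0<t\le1).\tag{12}$$

Diagonalizing Q gives the first assertion.

For the second, split Δ = Δ′+Δ″ orthogonally in ‖·‖_R, with Δ′ in the space 𝒢 of (5). The component Δ″ lies in a space of dimension at most Cd(R). A 1/2-net of its unit sphere and (12) give ‖Δ″‖_R ≤ η/2, except with probability 2exp(Cd(R)−cmη²).

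Every T ∈ 𝒯 is a principal submatrix of a multilevel circulant of size ∏(2N_i−1). Each eigenvalue of this circulant has the form Σ_k T_k e(k·θ), where T_k is the entry at lag k. Its modulus is at most

$$\|T\|_F\Big(\sum_k\frac1{\mu(k)}\Big)^{1/2}\le C\|T\|_F\log^{D/2}N .$$

By (5), these eigenvalues for T = Δ′ are linear functionals of Δ of norm at most Cσ²log^{D/2}N. A union bound and (12) give ‖Δ′‖ ≤ ησ²/2, except with probability CN exp(−cmη²/log^D N). Since R ⪰ σ²I, the two estimates combine to prove the lemma. ∎

**The rule.** Put η = ε/100 and m = ⌊ηn⌋.

1. Compute B from 2m snapshots by Lemma 8.
2. Apply Lemma 9 with weight B to m new snapshots, obtaining B₁.
3. Apply Lemma 9 with weight B₁ to the remaining n−3m snapshots, obtaining T̂.
4. Output ŵ = T̂⁻¹a₀/(a₀\*T̂⁻¹a₀).

If a step is undefined or yields a matrix that is not positive definite, output a₀. The computation uses only eigendecompositions and linear systems of size O(N).

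**Analysis.** Under the hypothesis of Theorem 3, n/log^D N is at least C_ε log N and at least n^{1/(D+1)}. For C_ε large, the failure probabilities in the three stages therefore sum to at most n⁻². Outside these events, both B₁ and T̂ lie between (1−η)R and (1+η)R.

Put v = ŵ−w⋆ and Δ = T̂−R. Since v\*a₀ = 0, we have v\*T̂ŵ = v\*Rw⋆ = 0. Hence

$$(1-\eta)\,v^*Rv\le v^*\hat Tv=-v^*\Delta w_\star\le\sqrt{v^*Rv}\,\sqrt{P\,Q(\Delta)} .$$

By (1), L(ŵ) ≤ Q(Δ)/(1−η)². Conditioning on B₁ and using Lemma 9,

$$\mathbb E\,L(\hat w)\le\frac{(1+\eta)^2}{(1-\eta)^4(1-3\eta)}\cdot\frac{\Gamma(R)}n+\frac1{n^2}.$$

The prefactor is at most 1+ε. ∎

## 6. Removing the array size: proof of Theorem 1

Theorem 3 requires n ≳ log^{D+1}N. We remove this condition by summing sensors in blocks of random length. Randomized aliasing is familiar from sparse Fourier algorithms. Here it must preserve the optimal SINR against sources of unbounded power.

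The fundamental lemma of the sieve and Mertens' theorem [17] give an absolute u₀ ≥ 2 with the following property. For y ≥ 2 and x ≥ y^{u₀}, at least cx/log y integers in (x/2,x] have no prime factor at most y.

Let n exceed a large constant, and suppose K ≤ n and N₁ ≥ n^{11+3u₀}. Put x = N₁/n^{11}. Choose M uniformly among the integers in (x/2,x] with no prime factor at most n³; call these *admissible*.

Along the first axis, sum the data over consecutive disjoint blocks of length M, discarding the remainder. The new first side lies between n^{11} and 2n^{11}. The noise is still white, and each source remains a point source, with its first frequency multiplied by M. So the new covariance belongs to 𝒮_K for the smaller array.

Weights for the smaller array correspond to block-constant weights for the original one. Let P_M be their least output power at unit look gain.

**Lemma 10.** For every R ∈ 𝒮_K, we have 𝔼(1−P/P_M) ≤ C/n.

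*Proof.* Take σ = 1. Put ρ = n⁻³, δ = n⁻⁷ and η = 16n⁻⁴/x. Call a source *near* if its first frequency θ satisfies |θ|_𝕋 ≤ η, and *far* otherwise.

*Far sources rarely alias close to zero.* This is Vinogradov's standard argument. Suppose |Mθ|_𝕋 < δ for at least ρx integers M ∈ (x/2,x]. Two of them differ by some q ≤ 1/ρ, so β := |qθ|_𝕋 < 2δ.

If β > 0, then along each residue class modulo q the points Mθ move in steps of β. They make at most βx/(2q)+2 visits to the arc (−δ,δ), each with at most 4δ/β points. Thus

$$\rho x\le2\delta x+8\delta q/\beta .$$

It follows that β/q ≤ η, which also holds if β = 0. So θ is within η of a fraction with denominator q.

For a far source, that fraction is not an integer. Every admissible M is coprime to q, so |Mθ|_𝕋 ≥ 1/q−16n⁻⁴ > δ.

In all cases, at most ρx admissible M have |Mθ|_𝕋 < δ for a given far source. Hence, except with probability CKρ log n ≤ C/n, every far source satisfies |Mθ|_𝕋 ≥ δ. Fix such an M.

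*Block-constant weights suffice against near sources.* Let R′ = I+AA\* be the covariance with the far sources deleted. Its optimal output power P′ is at most P. Let W be the space of block-constant weights that vanish on the last n⁸ blocks and on the remainder, and let Π be its orthogonal projection. The least R′-output power P_W in W at unit gain satisfies the ridge-regression identity

$$1/P_W=\min_c\big\{\|\Pi(a_0-Ac)\|^2+\|c\|^2\big\}.\tag{13}$$

The same formula with Π = I gives 1/P′.

On each line parallel to the first axis, f = a₀−Ac is a sum of at most n+1 exponentials with frequencies in [−η,η]. The omitted positions number at most 2N₁/n³. By Lemma 6(a), they carry at most a fraction C/n of its energy. The total squared deviation from the block means is at most

$$\frac1M\sum_{h=1}^{M-1}\|f(\cdot+h)-f\|^2\le Cn^{-8}\|f\|^2,$$

by Lemma 6(b). Hence ‖Πf‖² ≥ (1−C/n)‖f‖². By (13), P/P_W ≥ P′/P_W ≥ 1−C/n.

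*Far sources can be nulled at no further cost.* For a far source, the points e(sMθ), 0 ≤ s ≤ n⁷, go around the circle in steps of at most half a turn. So zero lies in their convex hull. Convolving the resulting probability vectors gives a probability vector (π_s) on {0,…,n⁸} with Σπ_s e(sMθ) = 0 for every far source.

Take the optimal weight in W, and average its shifts by sM along the first axis with weights π_s. The result fits in the array, is block-constant, has unit look gain, and nulls all far sources. By stationarity and convexity, its R′-output power is at most P_W. This equals its R-output power, so P_M ≤ P_W. ∎

**Proof of the upper bounds in Theorem 1.** Part (a) is trivial unless n ≥ CK with C large, and part (b) assumes this.

Apply the reduction in turn to every axis of length at least n^{11+3u₀}. The resulting array has N′ ≤ min{N,n^C} sensors, with N′ > K. If a weight has loss L′ after one reduction, its loss before that reduction is

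$$1-(1-L')P/P_M\le L'+(1-P/P_M).$$

By Lemma 10, the reductions add at most C/n to the expected loss.

The reduced covariance has d ≤ K, and log N′ ≤ C log n, so Theorem 3 applies. Taking ε = 1/2 there and using Theorem 4(a) gives expected loss at most

$$C\big(K+\log^D(K+2)\big)/n\le CK/n .$$

For D = 1, apply Theorem 3 with ε/3 and Theorem 4(b) with δ = ε/6. Since log N′ ≤ C log min{n,N}, this gives (b). No step of the rule uses K or σ. ∎

## 7. What remains open

The constants C and C_ε have not been optimized. The sharp constant 1/2 is proved when K = N−1, and for linear arrays when log min{n,N} ≪ K ≪ n. In the remaining ranges, including general K proportional to n, Theorem 1 determines the minimax loss only up to a factor depending on D.
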